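\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{The first Karp--Sipser algorithm on a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random graph, maximum matching, Karp--Sipser algorithm, configuration model, maximum principle}

\begin{document}

\begin{abstract}
In 1981, Karp and Sipser proposed two greedy algorithms for matchings in sparse random graphs. The second has been studied in great detail. When the average degree $c$ exceeds $e$, it misses a maximum matching by roughly $n^{1/5}$ edges. The first algorithm also contracts vertices of degree $2$, and deletes edges at vertices of maximum degree. It has so far been analysed only on regular graphs and some other graphs of bounded degree.

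We analyse the first algorithm on the Erd\H{o}s--R\'enyi graph, for which it was designed. For every fixed $c\ne e$, we prove that the number of edges it loses is bounded in probability. The same holds for random graphs with given degrees under a stability condition. The main ingredient is a maximum principle which prevents the contractions from building a vertex of large degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The algorithm}

Let $G$ be a finite multigraph without loops. Algorithm 1 of Karp and Sipser \cite{KS} repeatedly performs the first applicable step in the following list, until no vertex is left. All choices are uniformly random.
\begin{itemize}
\item[(S0)] Delete a vertex of degree $0$.
\item[(S1)] Choose a vertex of degree $1$, and delete it together with its neighbour.
\item[(S2)] Choose a vertex $v$ of degree $2$. If both its edges lead to the same vertex $w$, delete $v$ and $w$. If they lead to distinct vertices $w,w'$, delete $v$, identify $w$ with $w'$, and discard any loops. We call this a \emph{contraction}.
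\item[(S3)] Choose a vertex of maximum degree, and delete one of its edges.
\end{itemize}
A matching is then built by undoing the steps in reverse order. Two vertices deleted together are matched to each other. When a contraction is undone, at least one of $w,w'$ is uncovered, and $v$ is matched to it. Loops and parallel edges are not discussed in \cite{KS}. Like Anastos and Frieze \cite{AF}, we discard the former and keep the latter. The first case of (S2) takes the place of their ``auto correction'' step.

Let $D(G)$ be the matching number of $G$ minus the size of the output. Each step (S1) or (S2) lowers the matching number by exactly one and contributes one edge to the output. So $D(G)$ counts the steps (S3) which lower the matching number. The number of vertices left unmatched equals the number of steps (S0). Hence, if $R(G)$ is the number of steps (S0) after the first step (S3), then
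\[
D(G)\le R(G)/2 .
\]
We write whp for ``with probability tending to $1$ as $n\to\infty$''.

\begin{thm}\label{thm:ER}
Fix $c>0$, let $G_n$ be either $G(n,\lfloor cn/2\rfloor)$ or $G(n,c/n)$, and put $D_n=D(G_n)$.
\begin{itemize}
\item[(i)] If $c<e$, then $D_n=0$ whp.
\item[(ii)] If $c>e$, then $(D_n)$ is tight: $\lim_{h\to\infty}\limsup_{n\to\infty}\Prob(D_n>h)=0$.
\end{itemize}
\end{thm}

Part (i) is immediate from \cite{AFP}, and the new statement is (ii). We deduce it from a result for given degrees. For a probability distribution $(\pi_d)_{d\ge2}$ with finite variance, let
\[
\psi(s)=\frac{\sum_d d\pi_d s^{d-1}}{\sum_d d\pi_d},\qquad f(s)=1-\psi(1-\psi(s)),\qquad 0\le s\le1 .
\]
The map $f$ fixes $0$, $1$ and the solution $s^*$ of $s+\psi(s)=1$. We call $\pi$ \emph{stable} if $f$ has no other fixed point, $\psi'(0)\psi'(1)<1$, and $\psi'(s^*)>1$.

In the \emph{loopless configuration model}, each vertex $i$ has $d_i$ half-edges, and these are paired uniformly at random subject to creating no loop.

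\begin{thm}\label{thm:CM}
For each $n$, let $d_1,\dots,d_n\ge2$ be a degree sequence. Suppose that $\sum_i d_i^r=O(n)$ for every fixed $r$, and that the empirical degree distribution converges to a stable distribution.
\begin{itemize}
\item[(i)] If $G_n$ is the loopless configuration model, or a uniform simple graph with these degrees, then $(R(G_n))$ and $(D(G_n))$ are tight.
\item[(ii)] For the loopless configuration model, $\liminf_n\Prob(D(G_n)\ge1)>0$.
\end{itemize}
\end{thm}

By Lemma~\ref{lem:stable} below, $\pi$ is stable whenever $\psi'$ is log-concave and $\psi'(0)\psi'(1)<1$. This covers $d$-regular graphs for all $d\ge3$, all distributions on $\{3,4\}$, and Poisson distributions conditioned to be at least $2$ or at least $3$. Part (ii) shows that, for multigraphs, a bounded loss is the best one can hope for. We do not prove the analogue of (ii) for simple graphs, and we leave the case $c=e$ of Theorem~\ref{thm:ER} open.

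\subsection{Motivation: the two algorithms of Karp and Sipser}

Algorithm 2 of \cite{KS} is the one usually known as the Karp--Sipser algorithm. It uses (S0) and (S1), and matches a random edge when neither applies. The graph which remains when this first happens is called the \emph{core}. Aronson, Frieze and Pittel \cite{AFP} showed that, for $c>e$, the expected number of core vertices left unmatched is $n^{1/5}$ up to logarithmic factors. By a theorem of Frieze and Pittel \cite{FP}, this is essentially the deficit relative to a maximum matching. Goldschmidt and Krea\v{c}i\'c \cite{GK} modelled the losses as the meeting points of fires spreading on an almost cubic multigraph, and found their scaling limit in that model. Algorithm 2 has also been studied for given degrees \cite{BF}, and its first phase underlies the work on the critical core \cite{BC} and on the fluctuations of the matching number \cite{GKSS2}.

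Experiments in \cite{KS} suggested that Algorithm 1 is the better of the two, but much less has been proved about it. The closest earlier results are the following. Anastos and Frieze \cite{AF} showed that it leaves $O(\log n)$ vertices unmatched when all degrees are $3$ or $4$. Anastos \cite{An} extended their analysis to random regular graphs. More generally, he treated bounded degree sequences of minimum degree $3$ in which the number of vertices of degree $j$ grows by a factor of at least $1.17$ with each increase in $j$. For the Erd\H{o}s--R\'enyi graph with $c>e$, we know of no earlier bound, even $D_n=o(n)$. Theorem~\ref{thm:ER} confirms the experiments for every $c>e$: a polynomial loss is replaced by a bounded one.

The fires of \cite{GK} give a heuristic explanation of the difficulty. A fire crosses a path of degree-$2$ vertices or stops there, according to the parity of the path. Algorithm 1 contracts the paths which would be crossed, so that whole clusters become single vertices. As $c\downarrow e$, this percolation becomes critical. The degrees are then large and heavy-tailed, and the contractions build up large degrees almost exactly as fast as (S3) wears them down. Thus there is no room for crude estimates.

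\subsection{Our analysis}

Two devices are taken from \cite{AF,An}. We group the steps into rounds, which are called hyperactions there, and we control the large degrees through their total excess over a fixed level. As long as the maximum degree is small compared with the number $H$ of remaining half-edges, a round produces an isolated vertex with probability at most about $H^{-2}$. This is summable, so the whole problem is to keep the maximum degree small.

We do this by showing that stability is preserved. The map $f$ goes back to \cite{KS}, and Bordenave, Lelarge and Salez \cite{BLS} showed that its fixed points govern the matching number. We encode them as the zeros of a \emph{gap function} $\gamma$. To first order, contractions only multiply $\gamma$ by a constant. Deleting an edge has a more complicated effect, but we prove that it pushes $\gamma$ upwards at any point where $\gamma$ is about to acquire a new zero. This is where we use the fact that (S3) acts at a vertex of maximum degree. It follows that $\gamma$ stays above a fixed barrier, and the barrier forces the degrees to have light enough tails.

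Section~\ref{sec:chain} describes the Markov chain of degree sequences, and Section~\ref{sec:barrier} establishes the maximum principle. Section~\ref{sec:start} follows the process until the degrees are bounded. In Section~\ref{sec:main} we show that it then stays above the barrier, using a version of the critical interval method (see, for example, \cite{BFL}). The theorems are proved in Section~\ref{sec:end}. An elementary inequality is deferred to the Appendix.

\section{The Markov chain}\label{sec:chain}

Until Section~\ref{sec:end}, the input is the loopless configuration model, under the hypotheses of Theorem~\ref{thm:CM}.

\subsection{Transition probabilities}

We reveal pairs of half-edges only when they are needed. In a contraction, this means the two edges at $v$ and then all edges between $w$ and $w'$. Every revealed edge is removed, and the absence of further edges between $w$ and $w'$ says exactly that the new vertex has no loop. So, given the past, the current graph is always a loopless configuration model \cite{AF}.

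Let $\Delta$ be the current maximum degree, and let $H$ be the total degree of the vertices of degree at least $2$. Let $W$ be the degree of the vertex carrying a uniform one of these $H$ half-edges, and put
\[
\psi(s)=\E s^{W-1},\qquad q=\Prob(W=3),\qquad M_r=\sum_v d_v^r .
\]
We write $\delta Y$ for the increment of a quantity $Y$. Expectations of increments are conditional on the past.

Call the graph \emph{tame} if $\Delta\le H^\eta$. The symbol $O^*(z)$ denotes a quantity bounded by $CH^{C'\eta}z$. Here $C'$ is an absolute constant, while $C$ may depend on fixed parameters. We choose $\eta>0$ so small that $C'\eta\le1/10$ in each of the finitely many uses of this notation. The number $H$ will always exceed a large constant.

\begin{lem}\label{lem:pair}
In a tame loopless configuration model with $H$ half-edges, two given half-edges at different vertices are paired with probability $(1+O(\Delta/H))/H$.
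\end{lem}

\begin{proof}
Let the half-edges be $i$ at $v$ and $i'$ at $v'$, and call the probability $p$. In a pairing which contains $\{i,i'\}$, choose another ordered pair $(j,j')$ with $j$ not at $v$ and $j'$ not at $v'$. There are $H-O(\Delta)$ choices. Replace the two pairs by $\{i,j\}$ and $\{i',j'\}$. This produces, exactly once, each loopless pairing in which $i,i'$ are not paired together and their partners lie at different vertices. Hence $p(H-O(\Delta))=1-p-p'$, where $p'$ is the probability that the partners lie at the same vertex. In particular $p=O(1/H)$. Applying this bound after revealing the partner of $i$ gives $p'=O(\Delta/H)$.
\end{proof}

A \emph{round} consists of a step (S3) and all subsequent steps before the next step (S3). Within a round, a vertex is \emph{touched} once one of its edges has been revealed. Vertices formed by contraction count as touched. A revealed edge is a \emph{collision} if both of its ends had already been touched. A round with at least two collisions is \emph{bad}.

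\begin{lem}\label{lem:round}
Suppose that a round starts from a tame graph. It has a collision with probability $O^*(H^{-1})$, and it is bad with probability $O^*(H^{-2})$. If it has no collision, it consists of (S3) and at most two contractions. If it is not bad, it has $O(\Delta)$ steps, touches $O(\Delta)$ vertices, creates no degree above $3\Delta$, and creates no isolated vertex.
\end{lem}

\begin{proof}
After (S3), only the two ends of the deleted edge can have degree $2$. A contraction without collisions merges two untouched vertices into one of degree at least $4$, and it changes no other degree. This proves the claim about rounds without collisions. It also shows that a first collision must occur in a step (S2) at one of these two ends, say $v$. If it is the only collision of the round, there are three possibilities.
\begin{itemize}
\item Both edges of $v$ lead to one previously untouched vertex $w$. The other edges of $w$ then lead to distinct untouched vertices, each of which retains degree at least $2$.
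\item One edge of $v$ leads to a touched vertex, and the other to an untouched vertex not adjacent to it. The merged vertex has degree between $3$ and $3\Delta$.
\item The two neighbours of $v$ were untouched and are joined by a single edge. The merged vertex has degree at least $2$.
\end{itemize}
In each case the minimum degree is now at least $2$, and at most $\Delta+1$ vertices have degree $2$. Each of them is removed by a contraction without collisions, and the round ends.

Thus, before a second collision, there are $O(\Delta)$ steps and the touched vertices have total degree $O(\Delta^2)$. The probability bounds follow from Lemma~\ref{lem:pair}.
\end{proof}

If a bad round occurs we stop the process. When computing increments, we regard that round as having changed nothing.

By Lemmas~\ref{lem:pair} and~\ref{lem:round}, a round with $\Delta=k\ge4$ has the following effect, up to an error $O^*(1/H)$ in total variation. A vertex of degree $k$ loses an edge, and so does a vertex of degree $W$. If $W=3$, the latter vertex is removed, and two vertices of degrees $W_1,W_2$ are replaced by one of degree $W_1+W_2-2$. Here $W_1,W_2$ are independent copies of $W$.

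\subsection{The gap function}

The map $s\mapsto s+\psi(s)-1$ is an increasing bijection from $[0,1]$ to $[-1,1]$. Let $\zeta$ be its inverse, and put $\sigma(\xi)=2\zeta(\xi)-1-\xi$. Thus $\sigma(\xi)=s-\psi(s)\in[0,1]$ at $s=\zeta(\xi)$. For $\xi\in[0,1]$ we always write
\[
x=\zeta(\xi),\qquad y=\zeta(-\xi),\qquad P_1=\psi'(x),\qquad P_2=\psi'(y),
\]
so that $y\le x$ and $P_2\le P_1$. The \emph{gap function} is $\gamma(\xi)=\frac12(\sigma(-\xi)-\sigma(\xi))$. It vanishes at $0$ and $1$, and it satisfies
\begin{align}
\gamma(\xi)&=\xi-x+y=1-x-\psi(y)=y-1+\psi(x),\label{eq:gap}\\
\gamma'(\xi)&=1-\frac1{1+P_1}-\frac1{1+P_2}=\frac{P_1P_2-1}{(1+P_1)(1+P_2)} .\label{eq:gap'}
\end{align}

\begin{lem}\label{lem:stable}
If $\pi$ is stable, then its gap function satisfies $\gamma(\xi)\ge c\,\xi(1-\xi)$ for some $c>0$. If $\psi'$ is log-concave on $(0,1)$ and $\psi'(0)\psi'(1)<1$, then $\pi$ is stable.
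\end{lem}

\begin{proof}
By \eqref{eq:gap}, a zero of $\gamma$ in $(0,1)$ would give a fixed point $x\in(s^*,1)$ of $f$. By \eqref{eq:gap'}, stability also gives $\gamma'(0)>0>\gamma'(1)$. The first claim follows.

For the second claim (compare \cite{BLS}), the function $\log f'(s)=\log\psi'(s)+\log\psi'(1-\psi(s))$ is concave, and $f'<1$ at both ends of $[0,1]$. Since $\int_0^1f'=1$, the set $\{f'>1\}$ is a non-empty interval. So $f(s)-s$ strictly decreases, then strictly increases, then strictly decreases. It therefore has exactly one zero in $(0,1)$, namely $s^*$, and $\psi'(s^*)^2=f'(s^*)>1$.
\end{proof}

For $k\ge4$, define
\[
g_k(s)=s^{k-2}(k-1-ks),\qquad \Theta(s)=\frac{g_k(s)}{1+\psi'(s)},\qquad \cE(\xi)=\Theta(x)-\Theta(y).
\]
Note that $|g_k|\le1$ on $[0,1]$.

\begin{lem}\label{lem:drift}
Suppose that the graph is tame. The following hold uniformly in $\xi$.
\begin{itemize}
\item[(i)] Any single step has $\delta(H\sigma')=O^*(1)$. A step (S2) has $\E\,\delta(H\sigma')=O^*(1/H)$.
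\item[(ii)] A round with $\Delta=k\ge4$ has $\delta\gamma=O^*(1/H)$ and
\[
H\,\E\,\delta\gamma(\xi)=\cE(\xi)+\gamma(\xi)-\xi\gamma'(\xi)+4q\gamma(\xi)+O^*(1/H).
\]
\end{itemize}
\end{lem}

\begin{proof}
We have $\psi=\phi'/H$, where $\phi(s)=\sum_{v:d_v\ge2}s^{d_v}$. In the $C^3$ norm, $\psi=O^*(1)$ and $\delta\psi=O^*(1/H)$. Since $1+\psi'\ge1$, Taylor expansion gives
\[
\delta\psi=\frac{\delta\phi'-\psi\,\delta H}{H}+O^*(H^{-2}),\qquad \delta\zeta=-\frac{\delta\psi(\zeta)}{1+\psi'(\zeta)}+O^*(H^{-2})
\]
in the $C^1$ norm. This proves the bounds on the increments. To first order, the expected effects of the three basic operations are as follows.
\[
\begin{array}{l|c|c|c}
 &\E\,\delta\phi&\delta H&H\,\E\,\delta\psi\\ \hline
\text{a vertex of degree $k$ loses an edge}&s^{k-1}-s^k&-1&g_k+\psi\\
\text{a vertex of degree $W$ loses an edge}&(1-s)\psi&-1&(1-s)\psi'\\
\text{a contraction}&\psi^2-2s\psi-s^2&-4&2(\psi-s)(1+\psi')
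\end{array}
\]
So a contraction has $H\,\E\,\delta\sigma=4\sigma+O^*(1/H)$ in $C^1$, while $\delta H=-4$. By Lemma~\ref{lem:pair}, a step (S2) involves a double edge or creates a loop only with probability $O^*(1/H)$. This proves (i).

For (ii), add the first two rows and $q$ times the third. At $s=\zeta(\xi)$ we have $\psi+(1-s)\psi'=(1-s)(1+\psi')+\xi$, and $\zeta'=1/(1+\psi')$. Hence
\[
H\,\E\,\delta\zeta(\xi)=-\Theta(\zeta)-(1-\zeta)-\xi\zeta'+2q\sigma+O^*(1/H).
\]
Now use $\gamma(\xi)=\xi-\zeta(\xi)+\zeta(-\xi)$.
\end{proof}

\subsection{The excess and some first estimates}

For $\ell\ge7$, the \emph{excess} over level $\ell$ is $\Gamma_\ell=\sum_v(d_v-\ell)^+$. Replacing degrees $d,d'\ge2$ by $d+d'-2$ increases $\Gamma_\ell$ by the number of pairs $i,j\ge0$ with $i+j=\ell-3$, $d\ge i+3$ and $d'\ge j+3$. In particular, the increase is at most $\ell$. Put
\[
T_i=\Prob(W\ge i+3),\qquad F_\ell=\sum_{i+j=\ell-3}T_iT_j\le\ell\,\Prob(W\ge\ell/2).
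\]
A round which starts from a tame graph with $\Delta\ge4$ then has
\begin{equation}\label{eq:excess}
\E\,\delta\Gamma_\ell\le-\mathbf 1_{\{\Delta>\ell\}}+qF_\ell+O^*(1/H).
\end{equation}
At the start of a round, $T_0=1$ and $q=1-T_1$. So, whatever the degree sequence,
\begin{equation}\label{eq:seven}
qF_7\le(1-T_1)(2T_1+3T_1^2)<0.92,
\end{equation}
the maximum being attained at $T_1=(1+\sqrt{19})/9$. Maximum degree at most $7$ is also a special case in \cite{An}.

\begin{lem}\label{lem:excess}
Fix $\ell\ge7$ and let $h$ be large. Suppose that a round starts with $\Gamma_\ell=0$. Follow the process up to a stopping time before which every round starts with $H\ge h$ and $qF_\ell\le0.92$. With probability $1-O(h^{-1/2})$, no round is bad, and $\Gamma_\ell\le H^\eta/2$ between rounds, up to and including that time.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma_\ell$, and stop also when $\Gamma>H^\eta/2$. Until then the graph is tame, since $\Delta\le\ell+\Gamma$. As $H$ decreases in every round, a bad round occurs with probability at most $\sum_{H\ge h}O^*(H^{-2})=O(h^{-1/2})$.

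Let $r=\lceil3/\eta\rceil$. A round without collisions has $|\delta\Gamma|\le2\ell$. A round with one collision has $|\delta\Gamma|\le C(1+\Gamma)$, because it has $O(\ell+\Gamma)$ steps and each contraction adds at most $\ell$. So \eqref{eq:excess} gives
\[
\E\,\delta(\Gamma^r)\le-0.05\,r\,\Gamma^{r-1}+C(1+\Gamma)^{r-2}+(1+\Gamma)^r\,O^*(1/H).
\]
Since $\Gamma=O^*(1)$ and $\delta H=O^*(1)$, the process $V=\Gamma^r/H^2$ satisfies $\E\,\delta V\le C/H^2$. It starts from $0$, so it reaches $1$ with probability $O(1/h)$. But $\Gamma>H^\eta/2$ implies $V\ge1$.
\end{proof}

\begin{lem}\label{lem:moments}
Fix $\kappa>0$. Stop the process at the first step after which $H<\kappa n$, or $M_2>n/\kappa$, or the graph is not tame. For each fixed $r$, the maximum of $M_r/n$ up to and including this time is tight. In particular, whp the graph is still tame at this time.
\end{lem}

\begin{proof}
Only a contraction can increase $M_r$. By Lemma~\ref{lem:pair}, it merges a given pair of vertices of degrees $d,d'$ with probability $O(dd'/H^2)$. The increase is then at most $2^r(d^{r-1}d'+d\,d'^{\,r-1})$. So a step (S2) has $\E\,\delta M_r\le CM_rM_2/H^2\le C'M_r/n$. There are at most $n$ such steps, and the first claim follows from the maximal inequality for supermartingales. For the second, take $r>1/\eta$.
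\end{proof}

\section{A barrier for the gap function}\label{sec:barrier}

Fix a function $B$ on $[0,1]$ such that $B(\xi)/\xi$ is smooth, positive and non-increasing on $[0,1)$, and
\[
B(\xi)=(1-\xi)^{9/5}\quad\text{for }\xi\ge1/4 .
\]
Define
\[
X(\xi)=\frac{\gamma(\xi)}{B(\xi)},\qquad \mu=\inf_{0\le\xi<1}X(\xi),\qquad \cD(\xi)=\frac{\cE(\xi)+\gamma(\xi)-\xi\gamma'(\xi)+4q\gamma(\xi)}{B(\xi)},
\]
extended to $\xi=0$ by continuity. By Lemma~\ref{lem:drift}, $\cD/H$ is the drift of $X$. The exponent $9/5$ is chosen to be less than $2$, which gives the next lemma, but large enough for Step 3 in the proof of Proposition~\ref{prop:max}.

\begin{lem}\label{lem:flux}
If $\mu\ge\eps>0$, then $F_\ell\le C_\eps\,\ell^{-1/9}$ for all $\ell$.
\end{lem}

\begin{proof}
Let $s=\zeta(\xi)$. If $\xi\ge1/4$, then \eqref{eq:gap} gives
\[
1-s\ge\gamma(\xi)\ge\eps(1-\xi)^{9/5}\ge\eps(1-\psi(s))^{9/5}.
\]
Otherwise $1-s\ge1-\zeta(1/4)\ge\eps B(1/4)$. So $1-\psi(s)\le C_\eps(1-s)^{5/9}$ on $[0,1]$. Taking $s=1-1/(i+2)$ gives $T_i\le C'_\eps(i+2)^{-5/9}$, and the claim follows by summation.
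\end{proof}

Let $\cP_k$ be the set of probability generating functions $\psi(s)=\sum_{j=2}^{k-1}p_js^j$. These correspond to degrees between $3$ and $k$, with $q=p_2$. Write $m=k-1$ and
\[
J(s)=\frac1m\sum_{i=0}^{m-1}s^{-i}=\frac{1-s^m}{m(1-s)s^{m-1}},\qquad \chi(u)=\frac u{e^u-1}.
\]
For $\psi\in\cP_k$ and $0<s<1$, we have
\begin{equation}\label{eq:J}
1-\psi(s)\le J(s)(1-s)\psi'(s),\qquad \frac1{J(s)}\ge\chi\Big(\frac{(m-1)(1-s)}s\Big).
\end{equation}
The first inequality holds for each monomial $s^j$ with $j\le m$, since the average of $s^{-i}$ over $0\le i<j$ increases with $j$. For the second, put $a=(1-s)/s$ and compare $J=((1+a)^m-1)/(ma)$ term by term with $\sum_{i\ge0}((m-1)a)^i/(i+1)!$.

The next lemma says that $\cE$ is positive at a double zero of $\gamma$. It is proved in the Appendix.

\begin{lem}\label{lem:tangent}
Let $k\ge8$, $\psi\in\cP_k$ and $0<y\le x<1$. Suppose that
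\[
\psi(x)=1-y,\qquad\psi(y)=1-x,\qquad\psi'(x)\psi'(y)=1.
\]
If $y<x$, then $\Theta(x)>\Theta(y)$. If $y=x$, then $\Theta'(x)>0$.
\end{lem}

We need this with the zero function replaced by a small multiple of $B$, uniformly in $k$.

\begin{prop}\label{prop:max}
There exists $\eps_*>0$ with the following property. Let $k\ge8$ and $\psi\in\cP_k$. If $0<\mu\le\eps_*$, and $\xi\in[0,1)$ satisfies $X(\xi)=\mu$, then $\cD(\xi)>0$.
\end{prop}

\begin{proof}
At such a point, including when $\xi=0$,
\begin{equation}\label{eq:touch}
\gamma(\xi)=\mu B(\xi),\qquad\gamma'(\xi)=\mu B'(\xi).
\end{equation}
Since $B(\xi)/\xi$ is non-increasing, $\gamma-\xi\gamma'\ge0$ there. So it is enough to show that $\cE(\xi)/\xi>0$, which for $\xi=0$ means that $\Theta'(x)>0$. Suppose that there is a sequence of counterexamples with $\mu\to0$. Passing to a subsequence, either $k$ is constant or $k\to\infty$.

If $k$ is constant, we may assume that $\psi$ and $\xi$ converge. In the limit, $\gamma(\xi)=\gamma'(\xi)=0$. Also $\xi\ne1$, because $\gamma'(1)=-1/(1+\psi'(1))<0$. Lemma~\ref{lem:tangent} gives $\cE(\xi)/\xi>0$ in the limit, and this contradicts the joint continuity of $\cE(\xi)/\xi$ in $(\psi,\xi)$.

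Now let $k\to\infty$, and put $t=k(1-x)$, so that $g_k(x)=x^{k-2}(t-1)$.

\emph{Step 1: $P_1P_2\le G^2$ for a constant $G\ge1$.} If $\xi\ge1/4$, then $\gamma'(\xi)\le0$, and so $P_1P_2\le1$. Let $\xi<1/4$. As $\zeta$ is concave,
\[
\frac1{1+P_1}=\zeta'(\xi)\ge\zeta'(1/4)\ge1-\zeta(1/4)\ge\gamma(1/4)\ge\mu B(1/4).
\]
Moreover $1-2/(1+P_2)\le\gamma'(\xi)\to0$, so eventually $P_2\le2$. By \eqref{eq:gap'} and \eqref{eq:touch}, the product $P_1P_2=1+\mu B'(\xi)(1+P_1)(1+P_2)$ is bounded.

\emph{Step 2: $t<2G+3$.} Suppose not. Write $P_1=G_0e^u$ and $P_2=G_0e^{-u}$, where $G_0\le G$ and $u\ge0$. The derivative in $u$ of $\log((1+G_0e^u)/(1+G_0e^{-u}))$ is at most
\[
\frac{Ge^u}{1+Ge^u}+\frac{Ge^{-u}}{1+Ge^{-u}}=1+\frac{G^2-1}{1+G^2+2G\cosh u}\le\frac{2G}{1+G}.
\]
Since $e^{2u}=P_1/P_2\le(x/y)^{k-2}$, we obtain $(1+P_1)/(1+P_2)\le(x/y)^{(k-2)G/(1+G)}$. Also
\[
\frac{k(1-y)-1}{t-1}=1+\frac{k(x-y)}{t-1}\le\Big(\frac xy\Big)^{k/(t-1)}.
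\]
Therefore
\[
\log\frac{\Theta(x)}{\Theta(y)}\ge\Big(\frac{k-2}{1+G}-\frac k{t-1}\Big)\log\frac xy,
\]
and the bracket is positive. If $\xi=0$, then $P_1\le G$ and $x\psi''(x)\le(k-2)P_1$, so $(\log\Theta)'(x)$ is at least the same bracket. In neither case do we have a counterexample.

\emph{Step 3: eventually $t>1.05$.} Suppose that $t\le1.05$. Then $\xi\ge x^{k-1}-t/k\ge1/4$ for large $k$. As $1-\xi=y+\psi(y)$, equations \eqref{eq:gap'} and \eqref{eq:touch} give
\[
\frac1{1+P_1}=\frac{P_2}{1+P_2}+\frac95\cdot\frac{\gamma(\xi)}{y+\psi(y)} .
\]
We have $P_2\ge2\psi(y)/y$. Also $\psi(y)\le y^2$ and $\psi(y)\le1-x\to0$, whence $\psi(y)/y\to0$. So for large $k$,
\[
\frac{P_2}{1+P_2}\ge\frac{2\psi(y)}{y+2\psi(y)}\ge\frac95\cdot\frac{\psi(y)}{y+\psi(y)} .
\]
By \eqref{eq:gap}, it follows that $1-\xi\ge\frac95(1-x)(1+P_1)$. On the other hand, \eqref{eq:J} gives
\[
1-\xi=(1-x)+(1-\psi(x))\le J(x)(1-x)(1+P_1).
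\]
Thus $J(x)\ge9/5$. But $(m-1)(1-x)/x\le t$, so $J(x)\le1/\chi(1.05)<1.77$, a contradiction.

\emph{Step 4: conclusion.} We now have $1.05<t<2G+3$ and $P_1\le k$. Hence $\Theta(x)\ge c/k$ for a constant $c>0$. It remains to show that $\Theta(y)\le k(1-y)y^{k-2}$ is $o(1/k)$. This is clear if $y\le1/2$. If $y>1/2$, then $1-\psi(x)=y-\gamma(\xi)\ge1/2-o(1)$. Since $J(x)$ is bounded, \eqref{eq:J} gives $P_1\ge c'k$, and Step 1 gives $P_2=O(1/k)$. Applying \eqref{eq:J} at $y$, we get
\[
P_2\ge(1-\psi(y))\,m\,y^{m-1}\ge x\,m\,y^{k-2}.
\]
So $y^{k-2}=O(k^{-2})$, and $k(1-y)y^{k-2}=O(k^{-2}\log k)$. Thus $\cE(\xi)>0$ for large $k$, which is the final contradiction.
\end{proof}

\section{The start of the process}\label{sec:start}

Let $\tau_0$ be the first time at which no vertex has degree less than $3$.

\begin{prop}\label{prop:start}
There exists $\kappa>0$ such that the following holds whp. Up to time $\tau_0$, the graph is tame, $H\ge\kappa n$ and $M_2\le n/\kappa$. At time $\tau_0$, we have $\gamma(\xi)\ge\kappa\xi(1-\xi)$ on $[0,1]$.
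\end{prop}

\begin{proof}
Let $S=H\sigma$, and let $S_0$ be its initial value. Call a step \emph{exceptional} if it is a step (S1), or a step (S2) which involves a double edge or creates a loop. Stop the process at time $\tau_0$, or earlier if one of three things happens: the graph ceases to be tame, $\|S'-S_0'\|_\infty>n^{4/5}$, or more than $n^{1/2}$ steps have been exceptional. We show that whp it does not stop early.

The initial $\psi$ converges in $C^1$ to that of the stable limit distribution. Before stopping we have $H\ge S(0)\ge cn$, since $\sigma\le1$ and $S(-1)=0$. Writing $p=\psi'(0)$ and $\nu=\psi'(1)$, we also have
\[
\frac{2H(1-p\nu)}{(1+p)(1+\nu)}=S'(-1)+S'(1)\ge cn .
\]
As $H=O(n)$, it follows that $\nu=O(1)$ and $p\nu\le1-c'$ for some $c'>0$. An exceptional step creates at most $\Delta$ vertices of degree $1$, and other steps create none. So there are $o(n)$ such vertices, and $M_2=H(1+\nu)+o(n)=O(n)$. By Lemma~\ref{lem:moments}, whp tameness does not fail.

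The expected number of exceptional steps (S2) is $O^*(1)$. In a step (S1), the neighbour of the chosen vertex has on average $\nu+o(1)$ further edges. Each leads to a vertex of degree $2$ with probability $p+o(1)$, and two of them lead to the same vertex with probability $O^*(1/n)$. So such a step changes the number of vertices of degree $1$ by at most $-1+p\nu+o(1)\le-c'/2$ in expectation. Hence the expected number of steps (S1) is also $O^*(1)$, and whp the third condition is not met.

Finally, by Lemma~\ref{lem:drift}(i), $S'(\xi)$ has increments $O^*(1)$ and total drift $O^*(n^{1/2})$ over at most $n$ steps. We apply Azuma's inequality at each point of a grid of mesh $1/n$, and use $\|S''\|_\infty=O^*(n)$. This shows that whp $\|S'-S_0'\|_\infty\le n^{4/5}$ throughout.

At time $\tau_0$, therefore, $H\gamma$ differs from its initial value by $o(n)$ in $C^1$. Both functions vanish at $0$ and $1$, so the last claim follows from Lemma~\ref{lem:stable}.
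\end{proof}

\begin{prop}\label{prop:drain}
Let $\beta>0$, and let $L$ be sufficiently large in terms of $\beta$. With probability at least $1-\beta-o(1)$, the process reaches the start of a round with
\[
\Delta\le L,\qquad H\ge\kappa n/2,\qquad\gamma(\xi)\ge\tfrac\kappa2\,\xi(1-\xi)\ \text{ on }[0,1],
\]
and no isolated vertex appears between $\tau_0$ and this time.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:moments} with $\kappa/2$ in place of $\kappa$. It gives a constant $K$, independent of $L$, such that with probability at least $1-\beta-o(1)$ the graph is tame and $M_4\le Kn$ up to and including the first time that $H<\kappa n/2$ or $M_2>2n/\kappa$. Starting at $\tau_0$, stop when any of these four bounds fails, when a round starts with $\Gamma_L=0$, or after $n/L^2$ rounds.

Whp no round in this period is bad, and at most $n^{1/2}$ rounds have a collision. Before stopping, $F_L\le L\,\Prob(W\ge L/2)=O(K/L^2)$, which is at most $1/4$ for large $L$. So $\E\,\delta\Gamma_L\le-1/2$ by \eqref{eq:excess}. Initially $\Gamma_L\le Kn/L^3\le n/(4L^2)$, and the increments are $O^*(1)$. By Azuma's inequality, whp the period lasts fewer than $n/L^2$ rounds.

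At most $5n/L^2$ vertices are touched in this period. By the Cauchy--Schwarz inequality, the sum of their squared degrees is at most $\sqrt{5K}\,n/L$, both at the start and at the end. So $H/n$ and $M_2/n$ change by $O(1/L)$, and $\psi$ changes by $O(1/L)$ in $C^1$. Since $\psi''$ is bounded in terms of $K$, the change in $\gamma'$ is also $O(1/L)$. For large $L$, we therefore stop because $\Gamma_L=0$, and the stated bounds hold.
\end{proof}

\section{Staying above the barrier}\label{sec:main}

Fix $\beta>0$. Choose $\eps\in(0,\eps_*]$ such that $\frac\kappa2\xi(1-\xi)\ge2\eps B(\xi)$ on $[0,1]$. Then choose $L\ge8$ so large that Proposition~\ref{prop:drain} applies, and that $\mu\ge\eps/2$ implies $F_L\le1/2$. The latter is possible by Lemma~\ref{lem:flux}. From now on, the process is observed only between rounds, and constants may depend on $\eps$ and $L$.

\begin{prop}\label{prop:main}
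Let $h$ be large. Suppose that a round starts with $\Delta\le L$, $H\ge h$ and $\mu\ge2\eps$. With probability $1-O(h^{-1/2})$, no round is bad and the graph remains tame until the first time that $\Delta\le7$ or $H<h$.
\end{prop}

\begin{proof}
We begin by choosing some constants. When the minimum degree is at least $3$, we have $\psi(y)\le y^2\le(1-\xi)^2$, and so \eqref{eq:gap} gives
\[
\gamma(\xi)\ge\frac{1-\xi}{1+\psi'(1)}-(1-\xi)^2 .
\]
Hence there is $\bar\xi<1$ such that $X>2\eps$ on $[\bar\xi,1)$ whenever $\psi'(1)\le2L$. For each $k$, the functions $X$ and $\cD$ are continuous on the compact set $\cP_k\times[0,\bar\xi]$. By Proposition~\ref{prop:max}, there is thus $\vartheta\in(0,\min(1,\eps/2))$ such that
\begin{equation}\label{eq:strict}
\cD(\xi)\ge\vartheta\quad\text{whenever }8\le k\le2L,\ \ \psi\in\cP_k,\ \ \eps/2\le\mu\le\eps\ \text{ and }\ X(\xi)\le\mu+\vartheta .
\end{equation}

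Let $\theta$ be the first time that $\Delta\le7$, $H<h$, $\mu<\eps-\vartheta$, $\Gamma_L>H^\eta/2$, or a round has been bad. Before $\theta$ we have $F_L\le1/2$. By Lemma~\ref{lem:excess}, the last two possibilities have probability $O(h^{-1/2})$. It remains to bound the probability that $\mu<\eps-\vartheta$ at time $\theta$.

Up to time $\theta$ we have $\Prob(W>L)=O^*(1/H)$ and $\Delta=O^*(1)$. So $\psi'(1)\le2L$, and $\psi$ is bounded in $C^3$. Consequently $X$ is Lipschitz on $[0,\bar\xi]$, with a constant which does not depend on $h$ or $n$. Choose a finite set $\Xi\subset(0,\bar\xi]$ so fine that $\min_\Xi X\le\mu+\vartheta/4$ whenever $\mu\le2\eps$. The numerator of $\cD$ is at most $8$ in absolute value, so there is a constant $A$ with $|\cD|\le A-1$ on $\Xi$ for all $k$.

For $\xi\in\Xi$, put
\[
Y(\xi)=X(\xi)-A\,\Gamma_{2L}/H .
\]
The second term is $O^*(1/H)$. Its purpose is to pay for the rounds with $\Delta>2L$, to which \eqref{eq:strict} does not apply. Since $F_{2L}\le2L\,T_{L-1}=O^*(1/H)$, Lemma~\ref{lem:drift}(ii) and \eqref{eq:excess} show that, before $\theta$,
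\[
H\,\E\,\delta Y(\xi)\ge\cD(\xi)+A\,\mathbf 1_{\{\Delta>2L\}}-O^*(1/H).
\]
Suppose that $X(\xi)\le\eps$ at such a time. Then $\eps-\vartheta\le\mu\le\eps$ and $X(\xi)\le\mu+\vartheta$. So the right-hand side is at least $\vartheta-O^*(1/H)\ge0$, by \eqref{eq:strict} if $\Delta\le2L$ and by the choice of $A$ otherwise.

The martingale part of $Y(\xi)$ has increments $O^*(1/H)$. Its variance up to time $\theta$ is therefore at most $\sum_{H\ge h}O^*(H^{-2})=O(h^{-1/2})$. By Doob's inequality, with probability $1-O(h^{-1/2})$, all $|\Xi|$ of these martingales stay within $\vartheta/8$ of zero.

On this event, suppose that $\mu<\eps-\vartheta$ at time $\theta$. Then $X(\xi)<\eps-3\vartheta/4$ at that time for some $\xi\in\Xi$. Consider the last earlier time at which $X(\xi)>\eps$. One round later, $X(\xi)\ge\eps-\vartheta/8$. From then until $\theta$, the drift of $Y(\xi)$ is non-negative, so $Y(\xi)$ falls by at most $\vartheta/4$. Also $|X(\xi)-Y(\xi)|\le\vartheta/8$ throughout. Hence $X(\xi)\ge\eps-\vartheta/2$ at time $\theta$, a contradiction.
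\end{proof}

\section{The end of the process}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
(i) Consider first the loopless model, and fix $\beta>0$. We apply Propositions~\ref{prop:start}, \ref{prop:drain} and~\ref{prop:main} in turn. If we reach $\Delta\le7$ while $H\ge h$, we continue with Lemma~\ref{lem:excess} for $\ell=7$, whose hypothesis always holds by \eqref{eq:seven}. Altogether, with probability at least $1-\beta-O(h^{-1/2})-o(1)$, every round which starts with $H\ge h$ starts from a tame graph and is not bad.

By Lemma~\ref{lem:round}, no isolated vertex appears in these rounds. After them, fewer than $h$ vertices remain, and so $R(G_n)<h$. Thus
\[
\limsup_{h\to\infty}\limsup_{n\to\infty}\Prob(R(G_n)\ge h)\le\beta,
\]
and $\beta$ was arbitrary.

Janson \cite{Ja} proved that if $\sum_id_i^2=O(\sum_id_i)$, then the configuration model is simple with probability bounded away from $0$. Conditioned on being simple, it is a uniform simple graph. So tightness transfers to that model.

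(ii) Fix a large $h$. By the proof of (i), with probability at least $1/2$ for all large $n$, some round starts from a tame graph with $h\le H<2h$. Each loopless pairing then has probability at least a constant depending only on $h$. So it suffices to exhibit one pairing in which some edge at a vertex $u$ of maximum degree belongs to every maximum matching.

Join $u$ by a single edge to another vertex $v$. By tameness, some degree $d\ge3$ is shared by at least $8\Delta$ further vertices. Let $j=1$ if $d$ is odd and $j=2$ if $d$ is even. For each remaining half-edge at $u$ or $v$, take four new vertices $a,t_1,t_2,t_3$ of degree $d$, and attach that half-edge to $a$. Give $at_3$ multiplicity $j$, give $t_1t_3$ and $t_2t_3$ multiplicity $(d-j)/2$, and give $t_1t_2$ multiplicity $(d+j)/2$. Pair all other half-edges without loops. This is possible because no vertex holds more than half of them.

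Suppose that there are $N$ of these gadgets, and take a matching which avoids $uv$. At most $2N$ of its edges meet $u$, $v$ or a gadget: one at each vertex $a$, and one inside each triangle. Replacing them by $uv$ and all the edges $at_3$, $t_1t_2$ gives a larger matching. So $uv$ belongs to every maximum matching, and (S3) deletes it with probability at least $1/(2h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ER}]
The steps (S0) and (S1) first reduce $G_n$ to its core, without loss. We use the following known facts \cite{KS,AFP}; see also \cite{GKSS1}. If $c<e$, the core is whp a disjoint union of cycles. If $c>e$, it has $\Theta(n)$ vertices whp, and given its degree sequence it is a uniform simple graph. In the latter case, its empirical degree distribution converges in probability to a Poisson$(z)$ distribution conditioned to be at least $2$, for some $z=z(c)>0$.

On a union of cycles the algorithm never uses (S3), which proves (i). For (ii), the limit distribution has $\psi(s)=(e^{zs}-1)/(e^z-1)$. Here $\psi'$ is log-concave, and
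\[
\psi'(0)\psi'(1)=\Big(\frac z{2\sinh(z/2)}\Big)^2<1 .
\]
So the distribution is stable, by Lemma~\ref{lem:stable}. The degrees in the core are at most those in $G_n$, and for each $r$ the $r$th empirical moment of the latter converges in probability to a finite constant. Hence every subsequence has a further subsequence along which the degree sequence of the core almost surely satisfies the hypotheses of Theorem~\ref{thm:CM}. Applying that theorem conditionally on the degree sequence proves (ii).
\end{proof}

\section{Appendix: the inequality at a double zero}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Recall that $m=k-1\ge7$. Write $P=\psi'(x)$, so that $\psi'(y)=1/P$, and put
\[
a=\frac{1-x}x,\qquad b=\frac{1-y}y,\qquad\alpha=ma,\qquad\Pi=\frac{xP}y,\qquad w=a\Pi,\qquad v=w-2ab.
\]
The polynomial $N(s)=s\psi'(s)-2\psi(s)=\sum_jp_j(j-2)s^j$ has non-negative coefficients and degree at most $m$. The hypotheses give
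\begin{equation}\label{eq:N}
N(x)=y(\Pi-2b)=\frac{yv}a,\qquad N(y)=\frac yP(1-2w).
\end{equation}
In particular $w\le1/2$. Writing $J=J(x)$, we get from \eqref{eq:J} that
\begin{equation}\label{eq:w}
1/2\ge w\ge1/J\ge\chi(\alpha-a).
\end{equation}
The function $\chi$ is decreasing and convex, with $\chi(5/4)>1/2$ and $\chi'(5/4)>-0.302$. So $\alpha-a>5/4$.

\emph{Step 1: a bound for $\alpha<3$.} We claim that if $\alpha<3$, then $v>0$, and $\Phi=w(1-2w)/v$ satisfies
\begin{equation}\label{eq:Phi}
\sqrt\Phi\le\begin{cases}0.78\,(\alpha-1)&\text{if }\alpha<7/4,\\ 0.321\,\alpha&\text{if }7/4\le\alpha<3.\end{cases}
\end{equation}
Here $x=1/(1+a)>2/3$, and so $w_*=2x/(1+x)>4/5$. For $2\le j\le m$, convexity gives
\[
x^2-x^j\le(j-2)x^j\,\frac{x^{2-m}-1}{m-2}.
\]
Average this with the weights $p_j$, use $\psi(x)=1-y$, and multiply by $2a/(y(1-x^2))$. The result is $w_*-2ab\le v\Sigma$, where
\[
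\Sigma=\frac{2(x^{2-m}-1)}{(m-2)(1-x^2)},\qquad\text{so that}\qquad\Sigma-1=\frac m{m-2}(Jw_*-1).
\]
Thus $0<w_*-w\le v(\Sigma-1)$. It follows that $v>0$ and
\begin{equation}\label{eq:Phi2}
\Phi\le(\Sigma-1)\,\frac{w(1-2w)}{w_*-w}.
\end{equation}

Suppose that $\alpha<7/4$. Then $1/J\ge\chi(7/4)>1/3$. The fraction in \eqref{eq:Phi2} is decreasing in $w\in[1/3,1/2]$, since its derivative has the sign of $w_*(1-4w)+2w^2<0$. So we may replace $w$ by $1/J$. By \eqref{eq:w} and the convexity of $\chi$,
\[
\Phi\le\frac m{m-2}\Big(1-\frac2J\Big)\le\frac{0.604\,m}{m-2}\Big(\alpha-\frac\alpha m-\frac54\Big)\le0.604\Big(\alpha-\frac54\Big)\le0.604\,(\alpha-1)^2 .
\]
The third inequality uses $\alpha\le5/2$. This gives the first case of \eqref{eq:Phi}.

Suppose that $7/4\le\alpha<3$. Maximising over $w<w_*$ gives
\[
\frac{w(1-2w)}{w_*-w}\le\big(\sqrt{2w_*}-\sqrt{2w_*-1}\big)^2=\frac{1+x}{x\,(2+\sqrt{3-1/x})^2}\le\frac{3-2\sqrt2}x .
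\]
The last inequality says that the concave function $7-1/x+4\sqrt{3-1/x}$ is at least $(3+2\sqrt2)(1+x)$. This is true at $x=2/3$ and at $x=1$, and hence in between.

Next let $u=\log(1+a)$ and $U=mu$. Then $1.5<7\log(5/4)\le U\le3$, and $U^2\le\alpha^2x$ because $\log(1+a)\le a/\sqrt{1+a}$. We have
\[
\Sigma=e^{U/2}\,\frac{\sinh(U/2-u)}{U/2-u}\cdot\frac u{\sinh u}\le\frac{e^U-1}U .
\]
The function $(e^U-1-U)/U^3$ is convex, and it is less than $0.6$ at $U=1.5$ and at $U=3$. So $\Sigma-1\le0.6\,U^2\le0.6\,\alpha^2x$. Now \eqref{eq:Phi2} gives $\Phi\le0.6(3-2\sqrt2)\alpha^2<(0.321\,\alpha)^2$, which completes the proof of \eqref{eq:Phi}.

\emph{Step 2: the case $y=x$.} Here $P=1$ and $w=a=b$. If $\alpha<3$, then $\Phi=1$, which contradicts \eqref{eq:Phi}. So $\alpha\ge3$. From $xN'(x)\le mN(x)$ we get $x\psi''(x)\le m+1-2\alpha$. Also $g_k(x)=x^m(\alpha-1)>0$, and
\[
x(\log\Theta)'(x)=m-\frac{m+\alpha}{\alpha-1}-\frac{x\psi''(x)}2\ge m-\frac{m+\alpha}2-\frac{m+1-2\alpha}2=\frac{\alpha-1}2>0 .
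\]

\emph{Step 3: the case $y<x$.} Put $z=x/y$ and $\rho=(mb-1)/(\alpha-1)>1$. We have $g_k(y)=y^m(mb-1)$ and $(1+\psi'(x))/(1+\psi'(y))=P$. So the desired inequality $\Theta(x)>\Theta(y)$ is equivalent to $z^k>\Pi\rho$. Suppose, for a contradiction, that
\begin{equation}\label{eq:F}
z^k\le\Pi\rho .
\end{equation}
Combining this with \eqref{eq:N} and $N(x)\le z^mN(y)$, we obtain
\begin{equation}\label{eq:G}
\Pi-2b\le\frac{z^k}\Pi(1-2w)\le\rho\,(1-2w).
\end{equation}
We also note that
\[
z=\frac{1+b}{1+a}=1+\frac{\lambda(\rho-1)}k,\qquad\text{where }\lambda=\frac{k(\alpha-1)}{k-1+\alpha}.
\]

Suppose first that $\alpha\ge3$, and let $\omega=(m-2)/(m+2\alpha)$. Substituting $w=a\Pi$ and $mb=1+\rho(\alpha-1)$ into \eqref{eq:G} gives
\[
\Pi\le1+\frac{(m-2)(\rho-1)}{m+2\alpha\rho}\le1+\omega(\rho-1).
\]
Moreover,
\[
\lambda\ge\frac{2(m+1)}{m+3}>\frac{2(m+2)}{m+6}\ge1+\omega,
\]
and hence $\lambda^2/4\ge\omega$. By the binomial theorem,
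\[
z^k\ge1+\lambda(\rho-1)+\tfrac14\lambda^2(\rho-1)^2>\big(1+\omega(\rho-1)\big)\rho\ge\Pi\rho,
\]
contrary to \eqref{eq:F}.

Suppose finally that $\alpha<3$. Multiplying \eqref{eq:F} by \eqref{eq:G} gives $z^k\le\Phi\rho^2$. Since $k\ge8$, we have $\lambda\ge8(\alpha-1)/(7+\alpha)$. Using the AM--GM inequality in the last step,
\[
z^k\ge\Big(1+\frac{\lambda(\rho-1)}8\Big)^8\ge\Big(\frac{\frac83+\frac83+\frac83+(\alpha-1)\rho}{7+\alpha}\Big)^8\ge\frac{4^8(8/3)^6(\alpha-1)^2\rho^2}{(7+\alpha)^8}.
\]
Therefore
\[
\sqrt\Phi\ge\frac{4854\,(\alpha-1)}{(7+\alpha)^4}.
\]
For $\alpha<7/4$, the right-hand side exceeds $0.82\,(\alpha-1)$. For $7/4\le\alpha\le3$, consider its ratio to $\alpha$. The logarithmic derivative of this ratio has the sign of $7+\alpha-4\alpha(\alpha-1)$, which is decreasing. So the ratio is smallest at an endpoint. It exceeds $0.354$ at $\alpha=7/4$, and it equals $0.3236$ at $\alpha=3$. In both ranges we have contradicted \eqref{eq:Phi}.
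\end{proof}

\end{document}
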